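\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\GL}{GL}

\title[A short proof of the refined Kirby calculus]
{A short proof of the refined Kirby calculus for integral homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro proved that two $\pm1$--framed links in $S^3$ with vanishing
linking numbers give the same oriented $3$--manifold exactly when they
are related by stabilizations and band-slides. We give a short proof of
this theorem, and of the lemma on sequences of handle-slides on which
it rests. The proof uses Kirby's theorem, elementary handle-slides and
the Euclidean algorithm. It needs neither Nielsen's presentation of
$\GL(n;\Z)$ nor Wall's generators of $O(p,q;\Z)$.
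\end{abstract}

\maketitle

\section{Introduction}

Surgery on framed links in $S^3$ produces all closed, connected,
oriented $3$--manifolds, by the theorem of Lickorish \cite{Lickorish}
and Wallace \cite{Wallace}. Kirby \cite{Kirby} determined when two
links produce the same one. There is an orientation-preserving
homeomorphism between the two surgered manifolds if and only if one
link can be transformed into the other by isotopies,
\emph{handle-slides} and \emph{stabilizations}, a stabilization being
the addition or deletion of a split unknot with framing $\pm1$.

For an integral homology sphere the link can be chosen
\emph{admissible}, which means that its framings are $\pm1$ and its
linking numbers vanish. A handle-slide destroys this property. It is
preserved by a \emph{band-slide}, that is, by two slides of one
component over another which cancel algebraically. Habiro
\cite{Habiro} showed that admissible links have a calculus of their
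own, with band-slides in place of handle-slides. The purpose of this
paper is to give a simpler proof of his result.

The argument has two steps. A sequence of handle-slides determines a
change of basis in the lattice spanned by the components. The first
step, Habiro's Main Lemma (Theorem~\ref{main}), says that a sequence
which returns to its original basis can be replaced by band-slides. The
second step shows that, after stabilization, the change of basis
between two admissible links can be undone by a sequence leading from
one of them back to itself. Together with Kirby's theorem, they give
the following.

\begin{theorem}[Habiro {\cite[Theorem 1.1]{Habiro}}]\label{thm}
Let $L$ and $L'$ be admissible framed links in $S^3$. There is an
orientation-preserving homeomorphism $S^3_L\cong S^3_{L'}$ if and only
if $L$ can be transformed into $L'$ by stabilizations, band-slides and
isotopies.
\end{theorem}

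This theorem implies a conjecture of Hoste \cite{Hoste}, see
\cite[Section 5]{Habiro}. It underlies the unified quantum invariants
of integral homology spheres \cite{Habiro2,HabiroLe}, and Habiro and
Widmer \cite{HW1,HW2} extended it to other ambient manifolds. We prove
the Main Lemma, and the version of the second step for null-homotopic
links (Theorem~\ref{general}), in every connected oriented
$3$--manifold, as Habiro does.

We now compare the two proofs.

\begin{remark}
In \cite{Habiro} the Main Lemma is deduced from Nielsen's presentation
of $\GL(n;\Z)$ \cite{Nielsen}. Seven families of relations are realized
by moves on links. Some are realized in one direction only, so they are
combined in a preordered free monoid, and conjugates of band-slides are
then examined case by case. We use induction on the number of
components instead, and let the ambient manifold vary: a component over
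which nothing slides can be removed from the manifold. This gives at
once all relations that keep a hyperplane of the lattice fixed. One
more relation comes from a single pair of pants, and the Euclidean
algorithm shows that no others are needed.

For the second step, \cite{Habiro} quotes Wall's generators of
$O(p,q;\Z)$ \cite{Wall1} and realizes one of them by an explicit
sequence of eight slides. We pass to Hopf links, where one division
with remainder realizes an arbitrary isometry by induction on the rank.
\end{remark}

\begin{remark}
Several ideas below are taken from earlier work. The two-step plan is
Habiro's, and so is the device of making components trivial
(Lemma~\ref{trivial}; compare \cite[Lemma 4.4]{Habiro}). Our
Lemma~\ref{exchange} and the last case of Lemma~\ref{lift} are versions
of arguments in \cite[Lemmas 3.4 and 3.10]{Habiro}. Lowering the peaks
of a sum of absolute values, as in Section~\ref{sec:peaks}, is the
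classical method for presenting $\GL(n;\Z)$; see Silvester's lemma in
Milnor \cite[\S10]{Milnor}. The isometries $E_y$ of
Section~\ref{sec:unlinks} are Eichler's transformations. Their
geometric realization is due to Wall \cite{Wall2}; see also Kirby
\cite[Chapter X]{KirbyBook}. None of these results is assumed here.
\end{remark}

Section~\ref{sec:def} contains the definitions and the statement of the
Main Lemma. We prove the Main Lemma in Section~\ref{sec:main} and
Theorem~\ref{thm} in Section~\ref{sec:thm}.

\section{Marked links and the statement of the Main Lemma}\label{sec:def}

Throughout, $M$ is a connected, oriented $3$--manifold, which need not
be closed or compact. Links are framed and are taken up to isotopy, and
``slide'' means handle-slide.

\subsection{Slides and pairs of pants}

Let $a$ and $b$ be distinct components of a link $L\subset M$. Let
$P\subset M$ be an embedded pair of pants with
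\[
  \partial P=a\cup b\cup c,\qquad P\cap L=a\cup b,
\]
which induces the given framings on $a$ and $b$. The \emph{slide of $a$
over $b$ along $P$} replaces $a$ by $c$, framed by $P$. This is the
usual move, since $P$ consists of collars of $a$ and $b$ joined by a
band. In a sequence of slides we regard $c$ as the new position of the
component $a$. Note that $P$ gives three links, each containing two of
the circles $a,b,c$, and that any two of these links differ by a slide
along $P$.

\subsection{Markings and the Main Lemma}

Let $V$ be a free abelian group of rank $n$. Bases of $V$ are taken up
to order and signs. A \emph{marking} of an $n$--component link $L$
gives each oriented component $a$ a \emph{label} $[a]\in V$, in such a
way that reversing the orientation changes the sign and the labels form
a basis $B(L)$ of $V$. A slide along $P$ carries the marking with it:
the new component is labelled by the rule
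\[
  [a]+[b]+[c]=0,
\]
where the three circles are oriented as $\partial P$. Thus a slide of
$a$ over $b$ adds $\pm[b]$ to the label of $a$. Both signs occur, since
the band can be given a half twist. Marked links related by a sequence
of slides are called \emph{slide-equivalent}.

A \emph{band-slide} is a pair of consecutive slides of one component
over another component $b$ which add opposite vectors to its label. We
write $L\sim L'$ if the marked links $L$ and $L'$ are related by
band-slides.

Every such pair can be drawn as in \cite[Figure 1]{Habiro}, with two
oppositely oriented strands passing over $b$ side by side. Indeed,
after surgery on $b$ the two slides become crossing changes, of
opposite signs, with the core of the new solid torus. They can be made
along disjoint arcs, and the ends of the arcs can be moved along the
core until they are adjacent.

\begin{theorem}[Main Lemma]\label{main}
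If $L$ and $L'$ are slide-equivalent marked links in $M$ and
$B(L)=B(L')$, then $L\sim L'$.
\end{theorem}

This is \cite[Theorem 2.1]{Habiro}. If the $i$th component of an
ordered, oriented link is labelled by the $i$th standard vector of
$\Z^n$, then the labels at the end of a sequence $S$ are the rows of the
matrix called $\varphi(S)$ there.

\subsection{The linking form}

Suppose that the components of a marked link are null-homologous. Then
there is a symmetric bilinear form on $V$ for which $[a]\cdot[b]$ is the
linking number of $a$ and $b$, and $[a]\cdot[a]$ is the framing of $a$.
By the usual formulas for a slide, slide-equivalent marked links give
the same form. In particular, band-slides preserve the linking matrix.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We argue by induction on $n$, for all $M$ at once. If $n\le1$ there are
no slides. In this section we therefore let $n\ge2$ and assume the
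theorem for links with $n-1$ components.

\subsection{Exchanging two slides}

\begin{lemma}\label{exchange}
Suppose that a slide of a component $K$ is followed by a slide which is
not over $K$.
\begin{enumerate}
\item If the second slide moves another component, then the same marked
link is reached by making that slide first and then sliding $K$ once or
twice.
\item If the second slide also moves $K$, then the same marked link is
reached by two slides of $K$ which add the same two vectors to its
label in the opposite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the link between the two slides. Let the first slide replace
$K_0$ by $K$ along $Q$, where $\partial Q=K_0\cup d\cup K$. Let the
second replace $a$ by $c$ along $P$, where $\partial P=a\cup b\cup c$
and $b\ne K$.

Each of $P$ and $Q$ can be shrunk to a thin neighborhood of two
components of $L$ and an arc joining them. Along a common component
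they induce the same framing, so we can turn them to leave it in
opposite directions. By general position the two arcs are disjoint.
Hence we may assume that $P\cap Q\subset L$.

If $a$ is neither $d$ nor $K$, the slides along $P$ and $Q$ can be made
in either order. Otherwise, glue $P$ to $Q$ along $a$ to obtain a
four-holed sphere $F$. It is embedded, except that two of its boundary
circles coincide if $b=d$.

If $a=d$, the boundary circles of $F$ are $K_0,b,c,K$. Make the slide
along $P$ first. Then $F$ meets the link only in $K_0\cup b\cup c$. A
circle in $F$ separating $K_0,b$ from $c,K$ cuts $F$ into two pairs of
pants. Sliding along them, over $b$ and then over $c$, takes $K_0$
to~$K$.

If $a=K$, the boundary circles of $F$ are $K_0,b,d,c$. A circle in $F$
separating $K_0,b$ from $d,c$ cuts $F$ into two embedded pairs of
pants. Sliding along them, over $b$ and then over $d$, takes $K_0$
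to~$c$.

In both cases the final marking is unchanged, since it is determined by
the condition that the labels of $\partial F$ add up to zero.
\end{proof}

\subsection{Sequences that keep a hyperplane}

\begin{lemma}\label{drill}
Theorem~\ref{main} holds if $L$ and $L'$ are joined by a sequence in
which nothing slides over a certain component $K$.
\end{lemma}

\begin{proof}
The labels of the other components span the same summand $H\subset V$
of rank $n-1$ throughout the sequence, and the label of $K$ is constant
modulo $H$. Since $B(L)=B(L')$, the labels in $H$ are the same in $L'$
as in $L$, and so is the label of $K$.

By Lemma~\ref{exchange}(1), we can move the slides of the other
components, one at a time, to the beginning of the sequence. Let $L''$
be the link reached after these slides. From $L''$ to $L'$ only $K$
moves, so $B(L'')=B(L)$.

The slides from $L$ to $L''$ are slides of an $(n-1)$--component link
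in the manifold $M\setminus K$, marked by $H$. By the induction
hypothesis, $L\sim L''$.

The slides from $L''$ to $L'$ add a total of zero to the label of $K$.
As the other labels are linearly independent, the slides over each
component cancel algebraically. By Lemma~\ref{exchange}(2) they can be
arranged in cancelling pairs. Hence $L''\sim L'$.
\end{proof}

\subsection{The graph of bases}

Let $\Gamma$ be the graph whose vertices are the bases of $V$, with an
edge between $\{x,y,\dots\}$ and $\{x\pm y,y,\dots\}$. Here and below,
dots stand for vectors which do not change. A sequence of slides lies
over a path in $\Gamma$, and every path starting at $B(L)$ lifts to a
sequence starting at $L$. An edge determines which component slides
over which, and with what sign. Therefore:
\begin{equation}\label{same}
\text{two slides of $L$ over the same edge give links that differ by a
band-slide.}
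\end{equation}

\begin{lemma}\label{lift}
Suppose that $L\sim L'$, and that slides $L\to L_1$ and $L'\to L_1'$
lie over the same edge. Then $L_1\sim L_1'$.
\end{lemma}

\begin{proof}
By \eqref{same} and induction, we may assume that $L$ and $L'$ differ
by one band-slide. Let the given edge correspond to a slide of $a$ over
$b$. We have a sequence of four slides
\[
  L_1\to L\to L''\to L'\to L_1',
\]
in which the middle two form the band-slide, and $B(L_1)=B(L_1')$. If
the band-slide is not over $a$, nothing in this sequence slides over
$a$. If the band-slide moves a component other than $b$, nothing slides
over that component. In either case Lemma~\ref{drill} applies.

There remains a band-slide of $b$ over $a$. Say it replaces $b$ by $c$
along $P$, and then $c$ by $b'$ along $P'$. By Lemma~\ref{exchange}(2),
we can give $c$ either of the labels $[b]\pm[a]$. Choose the one that
lies, up to sign, in $B(L_1)$. By \eqref{same}, we may then assume that
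the slides $L\to L_1$ and $L'\to L_1'$ are made along $P$ and $P'$. Now
$L_1$ contains $b,c$, while $L_1'$ contains $b',c$, and $L''$ contains
$a,c$. So $L_1$ and $L_1'$ are both obtained from $L''$ by sliding $a$
over $c$, along $P$ and $P'$ respectively. These two slides lie over
the same edge, and \eqref{same} gives $L_1\sim L_1'$.
\end{proof}

Call two paths in $\Gamma$ with the same ends \emph{equivalent} if,
whenever they are lifted starting from the same marked link, the two
final links are related by band-slides. By Lemma~\ref{lift}, this does
not depend on the choice of lifts, and replacing a subpath by an
equivalent one gives an equivalent path. We say that a path
\emph{keeps} a summand $H$ of rank $n-1$ if each of its vertices
contains a basis of $H$. We have two rules.

\smallskip\noindent\textbf{Rule 1.}
\emph{Each side of the triangle with vertices $\{x,y,\dots\}$,
$\{x+y,y,\dots\}$ and $\{x,x+y,\dots\}$ is equivalent to the path along
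the other two sides.} This holds because one pair of pants lifts all
three sides.

\smallskip\noindent\textbf{Rule 2.}
\emph{Two paths with the same ends which keep the same summand $H$ are
equivalent.} In their lifts nothing slides over the component whose
label is outside $H$. So Lemma~\ref{drill} applies to the reverse of
one lift followed by the other.

\subsection{Proof of Theorem~\ref{main}}\label{sec:peaks}

We must show that every loop in $\Gamma$ is equivalent to a constant
path. Let $f\colon V\to\Z$ be the homomorphism which is $1$ on one
vector of the initial basis and $0$ on the others. In every basis we
choose signs so that $f\ge0$, allowing both signs where $f=0$. Call
$f(x)$ the \emph{weight} of $x$, and call the sum of the weights in a
basis its \emph{height}. The initial basis has the least possible
height, $1$. A \emph{subtraction} is an edge which replaces $x$ by
$x-y$, where $f(x)\ge f(y)$. It lowers the height by $f(y)$, and we
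call it \emph{level} if $f(y)=0$.

Every edge is a side of a triangle as in Rule~1. Among three integers
with sum zero, two are both $\ge0$ or both $\le0$, so we can name the
vectors of the triangle so that $f(x),f(y)\ge0$. Then the two sides
leading to $\{x,y,\dots\}$ are subtractions. By Rule~1, we may
therefore assume that the loop consists of subtractions and their
reverses.

We use induction on the greatest height $N$ on such a loop. If $N=1$,
the loop keeps $\ker f$, and Rule~2 finishes the proof. Let $N>1$.
Consider a maximal subpath of height $N$, together with the two
adjacent edges:
\begin{equation}\label{peak}
  B_1\longleftarrow B\ \text{---}\ \cdots\ \text{---}\ B'
  \longrightarrow B_2 .
\end{equation}
It suffices to replace each such path by an equivalent path of
subtractions and their reverses on which all heights are less than $N$.

The edges from $B$ to $B'$ are level. They preserve the span of the
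basis vectors of weight zero, and change the other vectors only by
elements of this span. We may thus use the same names for corresponding
vectors of positive weight in $B$ and $B'$. Let the left edge subtract
$y$ from $x$, and let the right edge subtract $w$ from $z$. These
vectors all have positive weight.

We may assume that $(z,w)\ne(y,x)$. For otherwise $f(x)=f(y)$, and by
Rule~1 the right edge is equivalent to the subtraction of $y$ from $x$
followed by a level edge of height less than $N$. Consequently one of
$x$ and $z$, call it $t$, is different from both $y$ and $w$. Let $H$
be the span of the vectors of $B$ other than $t$. Then the path
\eqref{peak} keeps $H$. Since $y\in H$, we have $f(H)=g\Z$ with $g>0$.

Starting from $B_i$, for $i=1,2$, run the Euclidean algorithm by
subtractions among the vectors in $H$, until only one of them has
positive weight. Call it $v_i$. Its weight is $g$, and the other $n-2$
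form a basis of $H_0=H\cap\ker f$. Next subtract $v_i$ repeatedly from
the vector outside $H$, until that vector becomes $t_i$ with
$0\le f(t_i)<g$. Since $t_1\equiv t\equiv t_2$ modulo $H$, we have
$f(t_1)=f(t_2)$. Hence $t_1-t_2$ and $v_1-v_2$ lie in $H_0$. By row
reduction, any two bases of $H_0$ are related by adding and subtracting
basis vectors. So the two bases of $V$ that we have reached are joined
by level edges which add vectors of $H_0$.

We have constructed a path from $B_1$ to $B_2$ which consists of
subtractions and their reverses, keeps $H$, and has all heights less
than $N$. By Rule~2 it is equivalent to \eqref{peak}. This proves
Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

\subsection{Definitions and standard slides}

We call a link in $M$ \emph{admissible} if its components are
null-homotopic, its framings are $\pm1$ and its linking numbers vanish.
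A component is \emph{trivial} if it bounds a disc which misses the rest
of the link.

Let $L$ be a marked link with null-homologous components, and let
$O(V)$ be the isometry group of its linking form. For $T\in O(V)$, let
$TL$ be the same link with $T$ applied to all labels. Set
\[
  R(L)=\{T\in O(V)\mid \text{$TL$ is slide-equivalent to $L$}\}.
\]
Relabelling commutes with slides. Hence $R(L)$ is a subgroup of $O(V)$,
and it depends only on the slide-equivalence class of $L$.

We use three elementary facts about slides; see Gompf and Stipsicz
\cite[Section 5.1]{GS}.
\begin{enumerate}
\item[(a)] Sliding two adjacent, oppositely oriented strands of a
component $K$ over a trivial $\pm1$--framed component gives them a full
twist. With the appropriate sign, this band-slide changes any given
self-crossing of $K$.
\item[(b)] If a $\pm1$--framed component $K$ bounds a disc, then sliding
over $K$ all strands that cross the disc makes $K$ trivial.
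\item[(c)] Suppose that a link in a ball has a $0$--framed component $m$
which bounds a disc meeting the rest of the link transversely in one
point, on a component $o$. A slide over $m$ can change any crossing
involving $o$ and the components other than $m$, and can change the
framing of $o$ by $\pm2$. So if the framing of $o$ is even, slides over
$m$ turn $m\cup o$ into a split Hopf link with both framings $0$. The
framed link formed by the remaining components is unchanged.
\end{enumerate}

\subsection{Reduction to slide-equivalent links}

We will prove the following statement, which is
\cite[Theorem 4.1]{Habiro}.

\begin{theorem}\label{general}
Let $L$ and $L'$ be admissible links in $M$, ordered and oriented so
that they have the same linking matrix. Suppose that the underlying
framed links are related by slides. Then, after the same trivial
$\pm1$--framed components are added to both, $L$ and $L'$ are related
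by band-slides as ordered, oriented links.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm} assuming Theorem~\ref{general}]
Stabilizations and slides do not change the result of surgery.
Conversely, suppose that $S^3_L\cong S^3_{L'}$. By Kirby's theorem, $L$
and $L'$ are related by stabilizations and slides. A trivial component
can be kept in a small ball away from all other moves, so we can make
all additions first and all deletions last. After stabilizing, we may
thus assume that $L$ and $L'$ are related by slides. Their linking
matrices are then congruent, and so have the same numbers of diagonal
entries $+1$ and $-1$. Order the components so that the matrices are
equal, and apply Theorem~\ref{general}.
\end{proof}

\subsection{Realizing isometries on unlinks}\label{sec:unlinks}

\begin{lemma}\label{unlink}
Let $U$ be a marked unlink in a ball, with $r+1$ components of framing
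$+1$ and $r$ components of framing $-1$. Then $R(U)=O(V)$.
\end{lemma}

\begin{proof}
Sliding a $+1$--framed component over a $-1$--framed one produces a
Hopf link $m\cup o$ with framings $0$ and $-1$. Slide $o$ over another
$+1$--framed component, so that its framing becomes even, and apply
(c). Repeating this, we see that $U$ is slide-equivalent to the split
union $Y_r$ of a $+1$--framed unknot $u$ and $r$ Hopf links
$m_i\cup o_i$ with framings $0$. We use the same letters for the
labels, and orient so that $m_i\cdot o_i=1$. We prove by induction on
$r$ that $R=R(Y_r)$ is all of $O(V)$. For $r=0$ this holds because an
isotopy reverses the unknot. Let $r\ge1$.

Isotopies of $Y_r$ permute the Hopf links, exchange the two components
of any one of them, and reverse both of its orientations. So $R$
contains the corresponding isometries, which we call \emph{symmetries}.

Let $W$ be the orthogonal complement of $m_1$ and $o_1$, and let
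$y\in W$ have an even coefficient of $u$. Equivalently, $y\cdot y$ is
even. Slide $o_1$ over the components with labels in $W$ until its
label is $o_1+y$, keeping the bands away from the disc bounded by
$m_1$. Its framing is now $y\cdot y$, so (c) brings us back to the link
$Y_r$. This last step changes labels only by multiples of $m_1$, and
the linking matrix of $Y_r$ determines these multiples. We conclude
that $R$ contains the isometry
\[
  E_y\colon\quad m_1\mapsto m_1,\qquad
  o_1\mapsto o_1+y-\tfrac12(y\cdot y)\,m_1,\qquad
  z\mapsto z-(z\cdot y)\,m_1\quad(z\in W).
\]

Now let $T\in O(V)$. Every vector
\[
  x=\gamma u+\sum_{i=1}^r(\alpha_i m_i+\beta_i o_i)
\]
in the $R$--orbit of $Tm_1$ is primitive and satisfies $x\cdot x=0$. In
particular, some $\alpha_i$ or $\beta_i$ is nonzero. Let $\beta$ be the
least positive value of $|\alpha_i|$ or $|\beta_i|$ which occurs in the
orbit. By the symmetries, we can choose $x$ with $\beta_1=\beta$. The
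map $E_y$ preserves $\beta_1$ and adds $\beta y$ to the $W$--component
of $x$. By division with remainder, we can therefore arrange that
\[
  |\gamma|\le\beta,\qquad 0\le\alpha_i,\beta_i<\beta\quad(i\ge2).
\]
By minimality, $\alpha_i=\beta_i=0$ for $i\ge2$. Then
$0=x\cdot x=\gamma^2+2\alpha_1\beta$ gives $|\alpha_1|\le\beta/2$. By
minimality again, $\alpha_1=0$, and hence $\gamma=0$. As $x$ is
primitive, $x=o_1$.

A symmetry takes $o_1$ to $m_1$. So, after multiplying $T$ on the left
by an element of $R$, we may assume that $Tm_1=m_1$. Then
$To_1=o_1+y+\lambda m_1$ for some $y\in W$ and $\lambda\in\Z$, and
$To_1\cdot To_1=0$ gives $y\cdot y=-2\lambda$. Thus $E_y^{-1}T$ fixes
$m_1$ and $o_1$, and restricts to an isometry of $W$. By induction it
is realized by slides in a ball which contains the rest of the link and
misses $m_1\cup o_1$. Hence $T\in R$.
\end{proof}

\subsection{Making components trivial}

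\begin{lemma}\label{trivial}
Let $L$ be a marked admissible link in $M$. One can add trivial
$\pm1$--framed components to $L$, with new labels, so that the
resulting link $\hat L$ is slide-equivalent to a link with the same
basis in which the components carrying the labels of $L$ are trivial.
\end{lemma}

\begin{proof}
Treat the components $K$ of $L$ one at a time. Since $K$ is
null-homotopic, finitely many self-crossing changes make it bound a
disc. Realize each of them by (a), using a new trivial component. Then
make $K$ trivial by (b). This last step changes the other labels by
multiples of $[K]$. But those labels are orthogonal to $[K]$ both
before and after the step, so they do not change. The link is still
admissible, and $K$ can be kept in a small ball while the remaining
components are treated.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

By adding trivial components to both links, we may assume that the
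number of framings $+1$ exceeds the number of framings $-1$ by one.
Label the $i$th component of $L$ by the standard vector $e_i\in V=\Z^n$.
Carry the marking to $L'$ along the given slides, and let $e_i'$ be the
label of the $i$th component of $L'$. Since the linking matrices are
equal, $Te_i=e_i'$ defines an isometry $T$ of $V$.

Take $\hat L$ as in Lemma~\ref{trivial}, and form $\hat L'$ by adding
the same labelled trivial components to $L'$. Extend $T$ to $\hat T$ by
fixing the new labels. The link $\hat L$ is slide-equivalent to a split
union $U\sqcup J$, where $U$ is an unlink in a ball with labels
$e_1,\dots,e_n$, and $J$ carries the new labels. By Lemma~\ref{unlink},
\[
  \hat T\in R(U\sqcup J)=R(\hat L).
\]
Hence $\hat T\hat L$ is slide-equivalent to $\hat L$, and so to
$\hat L'$. Corresponding components of $\hat T\hat L$ and $\hat L'$ have
equal labels. By Theorem~\ref{main}, these two links are related by
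band-slides, which preserve the labels and therefore the order and
orientations. This proves Theorem~\ref{general}, and with it
Theorem~\ref{thm}.\qed

\end{document}
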